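\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\qed}{\hfill ~$\square$\bigskip}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\F}{{\cal F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\begin{document}

\title{Complexity of the Four-Hand Double Dummy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Double dummy bridge is the card play of bridge with all four hands exposed. We show that, when the number of suits and their lengths are unrestricted, it is PSPACE-complete to decide whether a partnership can take a given number of tricks. Bonnet, Jamain and Saffidine proved this in 2013 for a game with six hands and left the case of four hands open. With $n$ cards in each hand, the number of tricks is also PSPACE-hard to approximate within an additive error of $n^{1-\varepsilon}$.
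\end{abstract}

\medskip\noindent
{\bf AMS Subj. Class:} 91A46, 68Q17

\section{Introduction}

A {\em deal} consists of four hands of $n$ cards each, held by North, East, South and West, who sit clockwise in this order. Every card has a {\em suit} and a {\em rank}, and cards of the same suit have different ranks. The number of suits is arbitrary and, as in a bridge ending, their lengths may differ.

A deal is played in $n$ {\em tricks}. In each trick one player {\em leads} any card of his hand, and the other three then play one card each, in clockwise order, subject to the following rules:
\begin{itemize}
\item a player who holds a card of the suit led must play such a card, and any other player {\em discards} a card of his choice;
\item the highest card of the suit led wins the trick, and the player of this card leads to the next trick.
\end{itemize}
There are no trumps, all cards are visible, and North leads to the first trick. North and South try to win together as many tricks as possible, and so do East and West. We write $\tau(D)$ for the number of tricks won by North and South in the deal $D$ when both sides play optimally. With the usual deck this game is {\em double dummy bridge} at no trumps. Solving double dummy deals is a basic step of bridge programs such as the one in~\cite{gi-01}.

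Exact results on trick-taking games mostly concern two hands. Kahn, Lagarias and Witsenhausen~\cite{klw-87} studied the game with two hands and one suit, and W\"astlund~\cite{wa-05a} solved it. He then treated deals in which the two hands have the same length in every suit~\cite{wa-05b}.

Hardness results came later. Hearn~\cite{he-06} raised the complexity of bridge as an open problem, noting that the game has no geometric structure on which to build a reduction. Bonnet, Jamain and Saffidine~\cite{bjs-13} introduced a model with arbitrary numbers of hands, suits and cards per suit, of which the game above is the four-hand case. They proved PSPACE-completeness, even when the number of hands is fixed at six, and left smaller numbers of hands open. Several old questions on the complexity of games have been settled recently (see~\cite{bo-26,ga-25}), but we know of no later progress on this one.

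In this paper we prove that the problem is PSPACE-complete for four hands, with partners sitting opposite each other as in bridge. This holds even if South and West hold cards of a single suit.

The proof shares its general scheme with the work of Bre\v{s}ar, Dorbec, Klav\v{z}ar, Ko\v{s}mrlj and Renault~\cite{bdkkr-16} on the domination game, which is also decided by a count. They simulate a formula game by widgets on which correct play uses a fixed share of the count. A departure from the simulation costs at least one unit, and so does a false clause. Their widgets communicate through the edges of a graph. Suits have no such edges, and our widgets communicate through the running score instead. The ideas of measuring threats in tricks and of including a device that ends the contest go back to~\cite{bjs-13}.

In the next section we first reduce the formula game to a race played on stacks of integers, and then realize any such race by a deal. Section~\ref{sec:conclude} extends the result to more hands and to approximation, and lists the cases that remain open.

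\section{PSPACE complexity of the double dummy problem}
\label{sec:main}

We consider the following problem.

\begin{center}
\fbox{\parbox{0.85\linewidth}{\noindent
{\sc Double Dummy Problem}\\[.8ex]
\begin{tabular}{rl}
{\em Input:} & A deal $D$, given by the list of its cards, and an integer $K$.\\
{\em Question:} & Is $\tau(D)\ge K$?
\end{tabular}
}}
\end{center}

The reduction in~\cite{bdkkr-16} starts from POS-CNF, where the variables may be set in any order. For us a fixed order is more convenient. Let $\F=C_1\wedge\dots\wedge C_m$, $m\ge 1$, be a formula in variables $X_1,\dots,X_k$, where $k\ge 2$ is even and each clause has at most three literals. The variables receive truth values in the order of their indices. Player~1 sets those of odd index and Player~2 those of even index, and Player~1 wins if $\F$ becomes true. Deciding whether Player~1 has a winning strategy is PSPACE-complete~\cite{sm-73}.

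Our intermediate game is called a {\em race}. Two players, Alice and Bob, each own some {\em stacks}, that is, finite nonempty sequences of positive integers, read from the top. Let $T$ be the number of entries in Bob's stacks and let $\sigma$ be their sum. The race lasts $T$ rounds. In a round, first Alice and then Bob either passes or takes the top entry off one of her or his own stacks. The {\em scores} $\alpha_t$ and $\beta_t$ are the sums of the entries taken by Alice and by Bob in the first $t$ rounds, with $\alpha_0=\beta_0=0$. We say that
\begin{itemize}
\item Alice {\em holds} the race if she has a strategy ensuring $\alpha_t\ge\beta_t$ for all $t\le T$, and $\alpha_T\ge\sigma$;
\item Bob {\em overtakes} if he has a strategy ensuring $\beta_t>\alpha_t$ for some $t\le T$.
\end{itemize}

We now construct a race $R_\F$. For integers $0<u<v<w$, the {\em widget} $[u,v,w]$ is the sequence of three entries $u,\ v-u,\ w-v$. A player who takes it in three consecutive rounds has thus gained $u$, $v$ and $w$ after these rounds. We call $u$ its {\em opening} and $w$ its {\em total}.

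There are $r=k+m$ {\em stages}. Stage $s\le k$ corresponds to the variable $X_s$, and stage $k+i$ to the clause $C_i$. Put
\[
q=2r+2,\qquad h_s=(r+3-s)(q+1)\quad (1\le s\le r).
\]
Every stage $s$ has the widget
\[
P_s=[2s,\,q,\,h_s],
\]
and every even stage $s\le k$ has three more:
\[
G_s=[2s,\,q,\,h_s+1],\qquad U_s=[2s+1,\,q-1,\,h_s],\qquad Z_s=[1,\,2,\,h_s+1].
\]

Bob owns two stacks. His {\em main stack} consists of $P_1,\dots,P_k$, followed by three copies of $P_{k+1}$, three copies of $P_{k+2}$, and so on up to $P_r$. His {\em side stack} consists of $Z_2,Z_4,\dots,Z_k$. Alice owns the following stacks.
\begin{itemize}
\item For each $s\le k$ she has one stack for the literal $X_s$ and one for $\neg X_s$. The top widget of each is $P_s$, except that for even $s$ the top widget of the stack of $X_s$ is $U_s$. Below the top widget lies a copy of $P_{k+i}$ for each clause $C_i$ containing the literal, in increasing order of $i$.
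\item For each even $s\le k$ she has a stack consisting of $G_s$.
\item For each clause $C_i$ she has two {\em spare} stacks, each consisting of $P_{k+i}$.
\end{itemize}
The construction is summarized in Table~\ref{tab:stages}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|l|l}
stage & Bob's widgets & Alice's widgets\\ \hline
$s\le k$ odd & $P_s$ & $P_s$ for $X_s$;\ \ $P_s$ for $\neg X_s$\\
$s\le k$ even & $Z_s,\ P_s$ & $G_s$;\ \ $U_s$ for $X_s$;\ \ $P_s$ for $\neg X_s$\\
$s=k+i$ & $P_s,\ P_s,\ P_s$ & $P_s$ for each literal of $C_i$;\ \ two spare copies of $P_s$
\end{tabular}
\end{center}
\caption{The widgets of the race $R_\F$}
\label{tab:stages}
\end{table}

List Bob's widgets as $B_1,\dots,B_J$ in order of their stages, putting $Z_s$ before $P_s$ and keeping the order of the main stack. Then $T=3J$. Let $H_j$ be the sum of the totals of $B_1,\dots,B_j$, so that $H_0=0$ and $H_J=\sigma$. The rounds $3j-2$, $3j-1$, $3j$ form {\em slot} $j$, which is said to belong to the stage of $B_j$. A widget is {\em completed} when its third entry is taken.

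\begin{observation}
\label{obs:widget}
The race $R_\F$ has the following properties.
\begin{enumerate}[(i)]
\item Suppose that no widget of Alice is partly taken when a slot begins. Then in this slot she either takes one whole widget or gains at most $3q$. The total of every widget exceeds $3q$.
\item A widget of Alice with opening at least $2s$ has stage at least $s$. A widget with total at least $h_s$ has stage at most $s$.
\item Suppose that Bob has completed exactly $c$ widgets. Then their totals add up to at most $H_c$. If they add up to more than $H_c-q$, then either the completed widgets are $B_1,\dots,B_c$, or $B_c=Z_s$ for some $s$ and they are $B_1,\dots,B_{c-1},B_{c+1}$. In the latter case their totals add up to $H_c-1$.
\end{enumerate}
\end{observation}

\proof
The first two entries of a widget are at most $q$, and its total is at least $h_r=3q+3$. This gives (i). Alice's widgets of stage $s$ have opening $2s$ or $2s+1$, and the totals of two widgets of different stages differ by at least $q$, the earlier one being larger. This gives (ii).

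For (iii), pair the widgets among $B_1,\dots,B_c$ that are not completed with the completed widgets outside this list. The totals of $B_1,\dots,B_J$ do not increase, so each pair contributes a nonnegative amount to the shortfall from $H_c$. A pair from two different stages contributes at least $q$. If the shortfall is less than $q$, every pair therefore lies in a stage common to $B_c$ and $B_{c+1}$. No pair consists of two widgets of the main stack, as these are completed in order. The only possible pair is thus $B_c=Z_s$, $B_{c+1}=P_s$.
\qed

\begin{lemma}
\label{lem:alice}
If Player~1 has a winning strategy for $\F$, then Alice holds the race $R_\F$.
\end{lemma}

\proof
Alice takes one whole widget in each slot, and plays the formula game alongside the race.
\begin{itemize}
\item In an odd stage $s\le k$ she sets $X_s$ by the winning strategy of Player~1, and takes the top widget of the stack of the literal that becomes true.
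\item In the first slot of an even stage $s\le k$ she takes $G_s$. If Bob has completed his copy of $P_s$ by the end of this slot, she considers that Player~2 has set $X_s$ true, and takes $U_s$ in the second slot. Otherwise she considers $X_s$ false, and takes the top widget of the stack of $\neg X_s$.
\item In stage $k+i$ she takes $P_{k+i}$ from the stack of every true literal of $C_i$. These copies are on top, because she has done the same for the earlier clauses. Since $\F$ is satisfied, at most two slots of the stage remain, and she fills them from the spare stacks.
\end{itemize}
Her widget in slot $j$ has the same total as $B_j$. Hence $\alpha_{3j}=H_j$ for every $j$, and in particular $\alpha_T=\sigma$.

Fix a round $t=3j+\rho$ with $\rho\in\{0,1,2\}$. After this round, let $c\le j$ be the number of widgets completed by Bob, and let $p$ be the sum of the entries he has taken from his other widgets. Each of his two stacks has at most one partly taken widget, so $p\le q+2$. If $c<j$, then $\beta_t\le H_c+q+2\le H_j\le\alpha_t$.

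Assume that $c=j$. Then at most $\rho$ entries contribute to $p$, and it follows that $p\le q$. If $\rho=0$, or if the completed totals add up to at most $H_j-q$, then $\beta_t\le H_j\le\alpha_t$. Otherwise let $s$ be the stage of slot $j+1$. Observation~\ref{obs:widget}(iii) leaves two cases.
\begin{itemize}
\item The completed widgets are $B_1,\dots,B_j$. The next widget of the main stack is a copy of $P_s$, so $p\le 2s$ if $\rho=1$, and $p\le q$ if $\rho=2$. Alice is not taking $U_s$, since that would require $B_{j+1}$ to be completed. She is therefore taking $P_s$ or $G_s$, and $\alpha_t\ge H_j+p=\beta_t$.

\item We have $B_j=Z_s$, and the completed widgets are $B_1,\dots,B_{j-1},B_{j+1}$. Now $\beta_t=H_j-1+p$, and Alice is taking $P_s$ or $U_s$. If $\rho=2$, then $\alpha_t\ge H_j+q-1\ge\beta_t$. Let $\rho=1$. If Alice is taking $U_s$, then $\alpha_t=H_j+2s+1$, while $p$ is at most the opening $2s+2$ of $P_{s+1}$. If she is taking $P_s$, then Bob completed $B_{j+1}$ only in round $t$. He has thus not touched $P_{s+1}$, and $p\le 1$. In both situations $\alpha_t\ge\beta_t$.
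\end{itemize}
So Alice is never behind.
\qed

\begin{lemma}
\label{lem:bob}
If Player~2 has a winning strategy for $\F$, then Bob overtakes in the race $R_\F$.
\end{lemma}

\proof
We describe a strategy for Bob and suppose that he is never ahead at the end of a round. We show by induction that the following holds at the start of each stage. The scores are equal, Bob has taken exactly his widgets of the earlier stages, and Alice has taken only whole widgets of the earlier stages. Moreover, for each variable whose stage is over, she has taken the top widget of exactly one of its two stacks. We declare the literal of that stack true, and the resulting values agree with the winning strategy of Player~2.

Parts (i) and (ii) of Observation~\ref{obs:widget} give the following rule.
\begin{itemize}
\item[$(*)$] Suppose that a slot begins with equal scores and with no widget of Alice partly taken, and that Bob takes $P_s$ in this slot. Then Alice must take a widget $[u,v,w]$ with $u\ge 2s$, $v\ge q$ and $w\ge h_s$, that is, $G_s$ or a copy of $P_s$.
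\end{itemize}

In an odd stage $s\le k$ Bob takes $P_s$. By $(*)$, Alice takes the top widget of the stack of $X_s$ or of $\neg X_s$. We read this as the move of Player~1.

In an even stage $s\le k$ Bob first looks at Alice's move in the first round. If she passes or takes an opening smaller than $2s$, he gets ahead by opening $P_s$. If she opens a widget other than $G_s$ whose opening is at least $2s$, then its total is at most $h_s$, and he gets ahead by taking the whole of $Z_s$. So she opens $G_s$. Bob now consults the strategy of Player~2.
\begin{itemize}
\item If $X_s$ is to be false, Bob takes $Z_s$ in the first slot. Alice has to complete $G_s$, and the scores are equal again. He takes $P_s$ in the second slot, and by $(*)$ she takes the top widget of the stack of $\neg X_s$.

\item If $X_s$ is to be true, Bob takes $P_s$ in the first slot. Alice has to complete $G_s$, and she is then ahead by one. If in the next round she passes or takes an opening of at most $2s$, Bob gets ahead with the opening $2s+2$ of $P_{s+1}$. So she takes an opening of at least $2s+1$, and Bob spends the second slot on $Z_s$. Alice must gain at least $h_s$ in this slot, so she completes the widget she has opened. By Observation~\ref{obs:widget}(ii) it has stage $s$, and hence it is $U_s$.
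\end{itemize}
In both cases each player gains $2h_s+1$ in the stage, and the induction continues.

In stage $k+i$ Bob takes his three copies of $P_{k+i}$, and by $(*)$ Alice must take three copies as well. However, some clause $C_i$ has only false literals. Its copies of $P_{k+i}$ in the stacks of these literals lie under widgets that Alice has not taken. Only the two spare copies are within her reach, a contradiction.
\qed

One of the two players of the formula game has a winning strategy, so Lemmas~\ref{lem:alice} and~\ref{lem:bob} combine as follows.

\begin{corollary}
\label{cor:race}
Alice holds the race $R_\F$ if Player~1 wins the formula game on $\F$, and otherwise Bob overtakes. The race has $O(r)$ entries, each of value $O(r^2)$.
\end{corollary}

We turn to the cards. Let $R$ be a race with $e_A$ entries in Alice's stacks and $e_B=T$ entries in Bob's. Let $e=e_A+e_B$, and let $\omega$ be the sum of all entries. For an integer $L\ge e$, the deal $D(R,L)$ has $n=L\omega+T+2$ cards in each hand, in suits of three kinds.

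\begin{itemize}
\item Each stack $(a_1,\dots,a_\ell)$ gives a {\em stack suit}. Its {\em owner} is North if the stack is Alice's and East if it is Bob's, and the other of these two players is its {\em defender}. From the highest card down, the suit reads
\[
y_1,\ A_1,\ y_2,\ A_2,\ \dots,\ y_\ell,\ A_\ell,\ \mbox{low cards}.
\]
Each {\em stopper} $y_i$ is one card of the defender. Each {\em block} $A_i$ consists of $La_i$ cards of the owner. The defender also has the $L(a_1+\dots+a_\ell)-\ell$ {\em low cards}, so North and East have the same length in this suit.

\item In the {\em waiting suit} East has $T+1$ cards and North has $T+2$ lower cards.

\item In the {\em closing suit} South and West have $n$ cards each, alternating in rank, with South holding the highest. East has one card of this suit, the lowest, which we call the {\em closing card}.
\end{itemize}

South and West hold nothing but the closing suit. They win no trick until East leads the closing card, and from then on they win every trick between them.

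An {\em attack} on a stack suit is made by its owner when on lead. It consists in leading the suit repeatedly until a trick is lost or the suit is exhausted. If the suit is already exhausted, the attack is empty.

\begin{observation}
\label{obs:suit}
As long as neither North nor East has discarded, each stack suit has the following properties.
\begin{enumerate}[(i)]
\item Every trick in the suit is won by the owner or by a stopper.
\item Suppose that the owner always plays his or her highest card of the suit. After $i$ attacks, every remaining card of $A_1\cup\dots\cup A_i$ is higher than all remaining cards of the defender in the suit.
\item Suppose that the defender never leads the suit. The defender can then keep to the following rule: play the highest remaining stopper if it beats the card led, and a low card otherwise. Under this rule, while the defender has won exactly $i$ tricks in the suit, the owner has won at most $L(a_1+\dots+a_i)$.
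\end{enumerate}
\end{observation}

\proof
Both players follow suit and the low cards are below all blocks, which gives (i).

For (ii), suppose that a card of $A_1\cup\dots\cup A_i$ remains. Then each of the $i$ attacks ended in a lost trick, and the owner has played only cards from these blocks. The only cards that beat any of them are $y_1,\dots,y_i$, so all these stoppers are gone.

For (iii), while a stopper remains, a low card is needed only against a card of $A_1\cup\dots\cup A_{\ell-1}$. There are enough low cards for this, since $La_\ell\ge\ell$. So the stoppers win tricks in the order $y_1,y_2,\dots$, and while $y_{i+1}$ remains the owner wins only with cards above it.
\qed

\begin{observation}
\label{obs:closing}
Each of South and West has a strategy with the following property. If the closing card is led, then among the tricks from that one on, he loses at most two more than he wins.
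\end{observation}

\proof
Let $X$ be the player in question and $X'$ the other one. Player $X$ maintains an injective map that assigns to each card of $X'$, with at most one exception, a higher card of his own, called its {\em cover}. Such a map exists at the start. When $X'$ leads a card that has a cover, $X$ plays the cover and wins the trick. In every other trick, including those in which he discards, he plays his lowest card $x$.

The map needs repair only if $x$ covers a card that $X'$ still holds after the trick. In that case $X$ has a free card. It is the cover of the card just played by $X'$ or, if that card was the exception, the card of $X$ that covered nothing. The free card is higher than $x$ and can replace it. Thus no new exception ever appears.

From the lead of the closing card on, each trick lost by $X$, unless it is the last trick of the deal, is followed by a lead of $X'$. Player $X$ wins all but at most one of the tricks led by $X'$.
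\qed

We are ready for the main result.

\begin{theorem}
\label{t:main}
{\sc Double Dummy Problem} is PSPACE-complete, even for deals in which South and West hold cards of only one suit.
\end{theorem}

\proof
A play consists of $4n$ moves, so the game tree can be searched in polynomial space. Hardness rests on the following claim about the deal $D=D(R,L)$.

\medskip
{\bf Claim.} If Alice holds the race $R$, then $2\tau(D)\ge n-2e-3$. If Bob overtakes, then $2\tau(D)\le n-L+2e+2$.

\medskip
{\bf Proof of Claim.} The {\em margin} at any moment is the number of tricks won so far by North and South minus the number won by East and West. Under optimal play its final value is $2\tau(D)-n$.

Suppose first that Alice holds the race. South plays as in Observation~\ref{obs:closing}. North always plays her highest card in the suits she owns, and defends East's suits as in Observation~\ref{obs:suit}(iii). She simulates the race, beginning each round on lead. Round $t$ goes as follows.
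\begin{itemize}
\item North leads all remaining cards of the blocks that correspond to the entries taken by Alice before round $t$. By Observation~\ref{obs:suit}(ii), they all win.
\item If Alice's strategy takes an entry in round $t$, North attacks the suit of that stack.
\item If North is still on lead, Bob passes. Otherwise East leads until North wins a trick or he leads the closing card. If North wins with a stopper in one of East's suits, Bob takes the top entry of the corresponding stack. If she wins in any other way, Bob passes.
\end{itemize}
During the simulation North leads only her own suits, and she has at least as many cards as East in every suit but the closing one. So neither of them discards before the closing card is led, and Observation~\ref{obs:suit} applies.

Suppose that East leads the closing card in round $t\le T$. North has played at least $L\alpha_{t-1}$ cards of her own suits and has lost at most $e_A$ of them to stoppers. East has won at most $L\beta_{t-1}$ tricks in his own suits, at most $e_A$ with stoppers, and at most $T+1$ in the waiting suit. The margin before the closing card is therefore at least
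\[
L(\alpha_{t-1}-\beta_{t-1})-2e_A-T-1\ \ge\ -2e-1 .
\]
By Observation~\ref{obs:closing}, the final margin is at least $-2e-3$.

Suppose instead that all $T$ rounds are completed. North then leads the remaining cards of all the blocks whose entries Alice has taken. This brings her to at least $L\alpha_T-e_A\ge L\sigma-e_A$ tricks, and afterwards she plays arbitrarily. She still has at least as many cards as East in every suit but the closing one, and this remains so until the closing card is led. Hence East's low cards never win. In the whole deal he wins at most $L\sigma+e_A+T+1$ tricks, since he has only $L\sigma$ cards in his own suits. The final margin is again at least $-2e-3$, whether or not the closing card is led.

Now suppose that Bob overtakes. West plays as in Observation~\ref{obs:closing}. East always plays his highest card in the suits he owns, and defends North's suits as in Observation~\ref{obs:suit}(iii). He simulates round $t$ as follows.
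\begin{itemize}
\item If East is on lead, Alice passes. Otherwise North leads until East wins a trick. If he wins it with a stopper in one of North's suits, Alice takes the top entry of the corresponding stack. If he wins it in any other way, Alice passes.
\item East leads all remaining cards of the blocks that correspond to the entries taken by Bob before round $t$. They all win.
\item If $\beta_{t-1}>\alpha_{t-1}$, East leads the closing card. Otherwise, if Bob's strategy takes an entry in round $t$, East attacks the suit of that stack.
\end{itemize}
Bob is ahead after some round $t-1\le T$, so this procedure is used for at most $T+1$ values of $t$. Each time North leads the waiting suit at most once, since East wins that trick. Consequently neither of them runs out of the waiting suit when it is led, and neither discards before the closing card is led. North also cannot keep the lead to the end of the deal, because she holds a waiting card that East can beat. So East does lead the closing card, for some $t$ with $\beta_{t-1}\ge\alpha_{t-1}+1$.

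At that moment East has won at least $L\beta_{t-1}-e_B$ tricks. North has won no trick since Alice's move in round $t$ was determined. By Observation~\ref{obs:suit}(iii), she has thus won at most $L\alpha_{t-1}$ tricks in her own suits. She has won at most $e_B$ tricks with stoppers, and none in the waiting suit. The margin is at most $-L+2e_B$, and by Observation~\ref{obs:closing} the final margin is at most $-L+2e+2$.

{\bf \qed (Claim)}

Given $\F$, take $R=R_\F$, $L=4e+6$ and $K=\lceil (n-2e-3)/2\rceil$. We apply Corollary~\ref{cor:race} and the Claim. If Player~1 wins, then $\tau(D)\ge K$. If Player~2 wins, then $2\tau(D)\le n-2e-4$, and so $\tau(D)<K$. Finally, $e=O(r)$ and $\omega=O(r^3)$, so $n=O(r^4)$ and the deal can be written down in polynomial time.
\qed

\section{Conclusions and open problems}
\label{sec:conclude}

Theorem~\ref{t:main} extends to every fixed number of hands greater than four. Give each additional player $n$ cards of a suit that nobody else holds. Such a player never wins a trick, wherever he sits and whichever side he joins.

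The Claim also gives hardness of approximation, because its error terms do not depend on $L$. Fix $0<\varepsilon<1$ and take $L=(20\omega)^{\lceil 1/\varepsilon\rceil}$, which is polynomial in $r$. Then $L\ge 8e+10$, so the two bounds on $\tau(D)$ differ by at least $(L-4e-5)/2\ge L/4$. Since $n\le 2L\omega$ and $L^{\varepsilon}\ge 20\omega$, we have
\[
2n^{1-\varepsilon}\le 4\omega L^{1-\varepsilon}<L/4 .
\]
The deal has at most $e+2\le 3\omega\le n^{\varepsilon}$ suits. We obtain the following.

\begin{corollary}
For every fixed $0<\varepsilon<1$, it is PSPACE-hard to approximate $\tau(D)$ within an additive error of $n^{1-\varepsilon}$, even for deals with at most $n^{\varepsilon}$ suits.
\end{corollary}

Long suits cannot be avoided unless P${}={}$PSPACE. If their length is bounded, a suit can be distributed among four hands in only boundedly many ways, up to the relative order of its cards. There are then polynomially many positions up to renaming the suits, and dynamic programming computes $\tau(D)$. We do not know whether many suits are needed as well. Our reduction stores each truth value in its own pair of suits, so it does not answer the following question.

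\begin{question}
Is {\sc Double Dummy Problem} PSPACE-complete for deals with four suits, or with any fixed number of suits?
\end{question}

In our deals the whole race takes place between North and East, who have equal lengths in all the stack suits. The other two hands serve only to let East stop the play and share the remaining tricks almost evenly. It is not clear how to obtain this effect without them.

\begin{question}
What is the complexity of the game with two hands, and of the game in which one hand plays against two?
\end{question}

\end{document}
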